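# A short proof of the Bernstein–von Mises theorem for large covariance and precision matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar, Khare, Ghosh and Wand proved that the posterior of an entire $p\times p$ covariance or precision matrix is asymptotically Gaussian in total variation when $p^5=o(n)$. We give a short proof from one exact derivative and one elementary Gaussian inequality, which we also prove. It uses no Taylor expansion, no estimate of a normalizing constant, and no tail bound for the limiting random matrix. The same proof works when $p^3=o(n)$, and this exponent is optimal. The method also covers Gaussian graphical models.

## 1. The theorem

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm, which for matrices is the Frobenius norm. Total variation distance, TV, is half the $L^1$ distance between densities.

Let $Y_1,\dots,Y_n\in\mathbb R^p$, where $p=p_n$, and let $S=n^{-1}\sum_iY_iY_i^T$. The working likelihood is that of $N_p(0,\Sigma)$, and $\Omega=\Sigma^{-1}$. We treat two cases together:
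$$(\theta,\hat\theta,\theta_0)=(\Omega,S^{-1},\Sigma_0^{-1})\qquad\text{or}\qquad(\theta,\hat\theta,\theta_0)=(\Sigma,S,\Sigma_0).$$

Let $w$ be the prior density of $\theta$, which may depend on $n$, and let $\Pi$ be the posterior. Let $\Gamma$ be the Gaussian law on symmetric matrices with density proportional to
$$\exp\Big\{-\frac n4\operatorname{tr}\big[(\hat\theta^{-1}(\theta-\hat\theta))^2\big]\Big\}.\tag{1}$$
Under $\Gamma$, the matrix $\sqrt n(\theta-\hat\theta)$ has the density denoted $\mathcal{SMN}(O,\,2B_p^T(\hat\theta\otimes\hat\theta)B_p)$ in [1]. Put
$$\rho(\varepsilon)=\sup_{\theta\succ0,\ \|\theta-\hat\theta\|\le\varepsilon}\Big|\frac{w(\theta)}{w(\hat\theta)}-1\Big|,\qquad \tau(\varepsilon)=\Pi\big(\|\theta-\hat\theta\|>\varepsilon\big),$$
with $\rho=\infty$ if $w(\hat\theta)=0$.

Apart from the growth condition, the hypotheses of [1] are the following.

* **(H1) Data.** The $Y_i$ are i.i.d. with mean zero and covariance $\Sigma_0$. The eigenvalues of $\Sigma_0$ lie in $[k,1/k]$, and $\Sigma_0^{-1/2}Y_1$ has sub-Gaussian norm at most $\sigma_0$. The constants $k,\sigma_0>0$ are fixed.
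* **(H2) Contraction at rate $\sqrt{p/n}$.** For every $M_n\to\infty$, we have $\Pi(\|\theta-\theta_0\|>M_n\sqrt{p/n})\to0$ in probability.
* **(H3) Flatness at that rate.** For every fixed $M$, we have $\rho(M\sqrt{p/n})\to0$ in probability.

As usual, rates are understood up to constant factors; see Remark 1.

**Theorem 1.** *Assume (H1)–(H3) and $p^3=o(n)$. Then $\mathrm{TV}(\Pi,\Gamma)\to0$ in probability, both for the covariance matrix and for the precision matrix.*

The main result of [1] (Theorems 4.4 and 4.6 there) is this statement under the stronger condition $p^5=o(n)$. We deduce Theorem 1 from an inequality that holds for fixed data and any prior.

**Theorem 2.** *Let $S\succ0$, $\kappa=\max(\|\hat\theta\|,\|\hat\theta^{-1}\|)$ and $0<\varepsilon\le1/(4\kappa)$. Then*
$$\mathrm{TV}(\Pi,\Gamma)\le2\rho(2\varepsilon)+\Big(1+\frac{3\kappa}{\varepsilon\sqrt n}\Big)\tau(\varepsilon)+34\,\kappa^2\varepsilon^2\sqrt{np}.\tag{2}$$

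## 2. Earlier work and what is new

The best result I know for the entire matrix and this class of priors is that of [1]. Earlier, Gao and Zhou [2] treated functionals of the matrix, and Silin [3] compared general posteriors with the inverse Wishart posterior when $p^5=o(n)$.

The proofs of [1] are in a separate supplement, which I have not seen. I therefore compare with the leanest form of each of the three known routes to such a theorem.

1. **Expansion of the likelihood**, as in Ghosal [4]. One shows that both $\Pi$ and $\Gamma$ concentrate on a ball of radius $\varepsilon\asymp\sqrt{p/n}$. For $\Gamma$ this needs a bound on the operator norm of a Gaussian random matrix. One then expands the log-likelihood uniformly on the ball and compares normalizing constants. The remainder has order $np\varepsilon^3\asymp\sqrt{p^5/n}$.

2. **Log-Sobolev inequalities**, as in Kasprzak, Giordano and Broderick [5] and Katsevich [6]. One again bounds both tails, and then applies a log-Sobolev inequality on a convex set. For log-concave posteriors with $d$ parameters, [6] obtains the rate $d/\sqrt n$. For a precision matrix this requires $p^4=o(n)$.

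3. **Wishart asymptotics.** A Wishart matrix is close to Gaussian in total variation when $p^3=o(n)$. This is due to Jiang and Li [7] and to Bubeck, Ding, Eldan and Rácz [8]; see [9, 10] for refinements and [11] for inverse Wishart matrices. One can reduce to a constant prior and quote these results, but they then carry the whole difficulty.

We take from [5, 6] the idea of comparing gradients of log-densities. We replace the log-Sobolev inequality by the elementary $L^1$ inequality of Maurey and Pisier [12], and apply it on the whole space to the likelihood ratio multiplied by a cutoff. Rosa [13] recently combined cutoffs with Stein's method to treat one-dimensional functionals in the bounded-Lipschitz metric.

The simplification is that only the posterior has to be localized, and its localization is a hypothesis of the theorem. The tail estimate for $\Gamma$ disappears. Normalizing constants vanish on differentiation, and one exact formula replaces the expansions in both parametrizations. No convexity is used.

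What is new is this proof, the bound (2), and the resulting optimal growth condition under (H1)–(H3). Section 3 contains the entire proof. Sections 4 and 5 are complements.

## 3. The proof

Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean space $V$, and write $Eg=\int g\,d\gamma$.

**Lemma 1** (Maurey–Pisier [12]). *If $g\in L^1(\gamma)$ is locally Lipschitz, then $E|g-Eg|\le\frac\pi2E|\nabla g|$.*

*Proof.* Let $Z,Z'$ be independent with law $\gamma$, and put $Z_t=Z\cos t+Z'\sin t$. For each $t$, the vector $Z_t$ and its derivative $\dot Z_t$ are again independent with law $\gamma$. Hence
$$E|g-Eg|\le\mathbb E|g(Z')-g(Z)|\le\int_0^{\pi/2}\mathbb E\big|\langle\nabla g(Z_t),\dot Z_t\rangle\big|\,dt\le\frac\pi2E|\nabla g|.$$
The chain rule holds for almost every $t$, almost surely, because $g$ is differentiable almost everywhere and $Z_t$ has a density. ∎

**Lemma 2.** *Let $P$ be a probability measure with density $f$ with respect to $\gamma$. Let $\chi:V\to[0,1]$ be $\lambda$-Lipschitz with compact support $K$, and put $\tau=P(\chi<1)$. Suppose that $h$ is $C^1$ near $K$ and that $|fe^{-h}-1|\le\rho\le\frac12$ on $K$. Then $E[\chi e^h]\le2$ and*
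$$\mathrm{TV}(P,\gamma)\le2\rho+(1+2\lambda)\tau+E\big[\chi e^h|\nabla h|\big].$$

*Proof.* Let $g=\chi e^h$, extended by zero outside $K$. On $K$ we have $e^h\le2f$, so $Eg\le2$. Also $\nabla\chi=0$ almost everywhere on $\{\chi=1\}$. Therefore, almost everywhere,
$$|f-g|\le f\,1_{\{\chi<1\}}+2\rho f,\qquad|\nabla g|\le g|\nabla h|+2\lambda f\,1_{\{\chi<1\}}.$$
Since $Ef=1$, the triangle inequality and Lemma 1 give
$$\mathrm{TV}(P,\gamma)=\tfrac12E|f-Ef|\le E|f-g|+\tfrac12E|g-Eg|\le E|f-g|+E|\nabla g|.$$
Insert the two pointwise bounds. ∎

**Proof of Theorem 2.** We may assume $\rho(2\varepsilon)\le\frac12$, since otherwise (2) is trivial. Make the affine change of variables
$$\theta=\hat\theta^{1/2}(I+A)\hat\theta^{1/2},\qquad X=\sqrt{n/2}\,A.\tag{3}$$
By (1), under $\Gamma$ the matrix $X$ has the standard Gaussian law $\gamma$ on the space $V$ of symmetric matrices.

Up to a constant, the log-likelihood is
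$$\ell=\tfrac n2\big[\log\det(I+A)-\operatorname{tr}A\big]\qquad\text{or}\qquad\ell=-\tfrac n2\big[\log\det(I+A)+\operatorname{tr}(I+A)^{-1}\big],$$
for the precision matrix ($j=1$) and the covariance matrix ($j=2$) respectively. The posterior density of $X$ with respect to $\gamma$ is
$$f=\frac{w(\theta)}{w(\hat\theta)}\,e^h,\qquad h=\ell+\tfrac12|X|^2+\text{const}.$$
The gradients in $A$ of $\log\det(I+A)$ and $\operatorname{tr}(I+A)^{-1}$ are $(I+A)^{-1}$ and $-(I+A)^{-2}$. So the gradient of $h$ in $X$ is exactly
$$\nabla h=X\big[I-(I+A)^{-j}\big].\tag{4}$$

Take the cutoff
$$\chi=\min\big\{1,\ (2-\|\theta-\hat\theta\|/\varepsilon)_+\big\}.$$
It is Lipschitz in $X$ with constant $\lambda=\kappa\sqrt{2/n}/\varepsilon$, and $\Pi(\chi<1)=\tau(\varepsilon)$. On its support $K$ we have $|fe^{-h}-1|\le\rho(2\varepsilon)$ and $\|A\|\le2\kappa\varepsilon\le\frac12$.

For $|a|\le\frac12$ and $j=1,2$ we have $|1-(1+a)^{-j}|\le6|a|$. Applying this to the $p$ eigenvalues of $A$ in (4) gives
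$$|\nabla h|\le\sqrt p\cdot\sqrt{n/2}\cdot6\|A\|^2\le17\kappa^2\varepsilon^2\sqrt{np}\qquad\text{on }K.$$
Lemma 2 now gives (2). ∎

**Proof of Theorem 1.** It remains to move the centre in (H2) from $\theta_0$ to $\hat\theta$. As in [1], we use the textbook bound for a sample covariance matrix [14, Theorem 4.6.1]. Under (H1) there is $C=C(k,\sigma_0)$ such that
$$\mathbb P\big(\|S-\Sigma_0\|>C(\sqrt p+t)/\sqrt n\big)\le2e^{-t^2}\qquad\text{for }0\le t\le\sqrt n-\sqrt p.\tag{5}$$
Thus $S\succ0$ and $\kappa\le2/k$ with probability tending to one. Since $S^{-1}-\Sigma_0^{-1}=S^{-1}(\Sigma_0-S)\Sigma_0^{-1}$, we have $\|\hat\theta-\theta_0\|=O_P(\sqrt{p/n})$ in both cases.

Put $\varepsilon=M_n\sqrt{p/n}$. By (H3) and $p^3=o(n)$, we can let $M_n\to\infty$ so slowly that $\rho(2\varepsilon)\to0$ in probability and
$$\varepsilon^2\sqrt{np}=M_n^2\sqrt{p^3/n}\to0.$$
Then $\varepsilon\to0$ and $\varepsilon\sqrt n\to\infty$. With probability tending to one, $\tau(\varepsilon)\le\Pi(\|\theta-\theta_0\|>\varepsilon/2)$, and this tends to zero in probability by (H2). So all three terms of (2) tend to zero in probability. ∎

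**Remark 1 (constants in the rates).** Contraction with a fixed constant in place of $M_n$ implies (H2). If that stronger form holds and $p\to\infty$, then (H3) is needed for only one sufficiently large $M$: take $t=\sqrt p$ in (5) and keep $M_n$ constant.

The hypotheses cannot be read with every constant equal to one. For $p=1$ and $Y_i=\pm1$, the uniform prior on $[1-n^{-1/2},1+n^{-1/2}]$ would then be a counterexample.

**Remark 2 (smooth priors need not be flat).** If $w=w_1e^\varphi$ with $\varphi\in C^1$, move $\varphi$ into $h$. Then (2) holds with $\rho$ computed from $w_1$ and with the extra term $3\kappa n^{-1/2}\sup_K|\nabla_\theta\varphi|$.

For the inverse Wishart prior, take $w_1$ constant and
$$\varphi=-\tfrac{\nu+2p}2\log\det\Sigma-\tfrac12\operatorname{tr}(\Psi\Sigma^{-1}).$$
If $\nu$ and $\|\Psi\|$ are $O(p)$, the extra term is $O_P(\sqrt{p^3/n})$. For this prior, Theorem 1 therefore holds without (H3).

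## 4. The exponent 3 is optimal

The threshold agrees with the Wishart threshold of [7, 8]. Here the trace already detects it.

**Proposition 3.** *Let $Y_i\sim N_p(0,I)$, let $p^3/n\to c\in(0,\infty)$, and take the uniform prior on $\{\theta\succ0:\|\theta\|\le2\}$. In both parametrizations (H1)–(H3) hold, but $\mathrm{TV}(\Pi,\Gamma)$ does not tend to zero in probability.*

*Proof.* First use Lebesgue measure on all $\theta\succ0$ as the prior. The formulas for $\ell$ show that, whatever the data,
$$n(I+A)\sim W_p(n+p+1,I)\quad(j=1),\qquad n(I+A)^{-1}\sim W_p(n-p-1,I)\quad(j=2).$$
Applying (5) to these Wishart matrices and to $S$ shows that $\|A\|$ and $\|\hat\theta-I\|$ are $O_P(\sqrt{p/n})$. Hence restricting the prior to $\|\theta\|\le2$ changes the posterior by $o_P(1)$ in total variation, and (H1)–(H3) hold. It therefore suffices to treat the unrestricted posterior.

Put $q=n-2p-2$. The standard Wishart and inverse Wishart moment formulas [15] give:

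| | mean of $\operatorname{tr}A$ | variance of $\operatorname{tr}A$ |
|---|---|---|
| $j=1$ | $p(p+1)/n$ | $2p(n+p+1)/n^2$ |
| $j=2$ | $2p(p+1)/q$ | $2n^2p(p+q)/[q^2(q+1)(q-2)]$ |

So $\xi=\operatorname{tr}X/\sqrt p$ has variance tending to $1$ and mean tending to $\sqrt{c/2}$ or $\sqrt{2c}$. Under $\gamma$, it is exactly $N(0,1)$. Its second moments are bounded, so convergence in total variation would force its mean to tend to zero. This is a contradiction. ∎

## 5. Graphical models

Let $G$ be any graph on $p$ vertices, not necessarily decomposable. Let $M_G$ be the space of symmetric matrices whose off-diagonal entries vanish outside the edges of $G$. Its dimension $d$ is $p$ plus the number of edges.

Assume $S\succ0$. The parameter $\theta=\Omega$ now ranges over the positive definite matrices in $M_G$, and $\hat\theta=\hat\Omega$ is the maximum likelihood estimator in that set. Let $\Gamma_G$ be the Gaussian law on $M_G$ with density proportional to (1). This is the sparse limit law of [1], taken in its density form.

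**Theorem 4.**

*(a) For any prior density on $M_G$ and $0<\varepsilon\le1/(4\kappa)$, inequality (2) holds for $\mathrm{TV}(\Pi,\Gamma_G)$ with its last term replaced by $3d/\sqrt n$.*

*(b) For the $G$-Wishart prior $w\propto\det(\Omega)^{\beta/2}e^{-\operatorname{tr}(\Psi\Omega)/2}$, with $\beta\ge0$ and $\Psi\succ0$,*
$$\mathrm{TV}(\Pi,\Gamma_G)\le\frac{4(d+b)}{\sqrt n},\qquad b=p\big(\beta+\|\Psi\|\,\|S^{-1}\|\big).$$

The rate $d/\sqrt n$ is that of [6]. The point here is the proof, which in (b) needs no localization at all.

*Proof.* Use (3) on $V=\hat\Omega^{-1/2}M_G\hat\Omega^{-1/2}$. The likelihood equations say that $\operatorname{tr}(ST)=\operatorname{tr}(\hat\Omega^{-1}T)$ for all $T\in M_G$. So $\ell$ is the function of Section 3 with $j=1$, restricted to $V$. Its gradient is the earlier one followed by the orthogonal projection $\mathrm{pr}$ onto $V$.

Put $R=A^2(I+A)^{-1}$ and $Q=\operatorname{tr}R$. Since $R\succeq0$, we have $|R|\le Q$. Thus (4) gives
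$$|\nabla h|\le\sqrt{n/2}\,Q,\qquad-\langle X,\nabla\ell\rangle=\tfrac n2Q.$$
We control the mean of $Q$ by integration by parts:
$$-\int_V\langle X,\nabla F\rangle\,dX=d\int_VF\,dX.\tag{6}$$

(a) Assume again that $\rho(2\varepsilon)\le\frac12$, and take $F=\chi e^\ell$ with the same cutoff. Since $\chi$ is nonincreasing along rays from the origin, $\langle X,\nabla\chi\rangle\le0$. So (6) gives $\int FQ\le(2d/n)\int F$. The measure $\chi e^h\,d\gamma$ is proportional to $F\,dX$ and has mass at most $2$. Hence
$$E\big[\chi e^h|\nabla h|\big]\le2\sqrt{n/2}\cdot\frac{2d}n\le\frac{3d}{\sqrt n}.$$
Apply Lemma 2.

(b) We may assume $4(d+b)\le\sqrt n$, so that $n\ge16$. Put $m=n+\beta$ and $B=\hat\Omega^{1/2}\Psi\hat\Omega^{1/2}-\beta I$. Since $\Psi\preceq\|\Psi\|\|S^{-1}\|S$ and $\operatorname{tr}(S\hat\Omega)=p$, we have
$$|B|\le\operatorname{tr}(\Psi\hat\Omega)+\beta p\le b.$$

The posterior Lebesgue density of $X$ is
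$$F\propto\det(I+A)^{m/2}\exp\big\{-\tfrac m2\operatorname{tr}A-\tfrac12\operatorname{tr}(BA)\big\}\,1_{\{I+A\succ0\}}.$$
It is $C^1$ on $V$ because $m>2$, and both $F$ and $\nabla F$ decay exponentially. So (6) applies and gives
$$m\,E_\Pi Q=2d-E_\Pi\operatorname{tr}(BA)\le2d+b\,E_\Pi|A|.$$
Also $Q\ge|A|^2/(1+|A|)\ge|A|-1$. Therefore $E_\Pi Q\le(2d+b)/(m-b)\le1$. It follows that $E_\Pi|A|\le2$ and $mE_\Pi Q\le2(d+b)$.

The posterior density $f$ with respect to $\gamma$ satisfies
$$\nabla\log f=(2n)^{-1/2}\,\mathrm{pr}(mR-\beta A-B).$$
Lemma 1, applied directly to $f$, gives
$$\mathrm{TV}(\Pi,\Gamma_G)\le E_\Pi|\nabla\log f|\le\frac{2(d+b)+2\beta+b}{\sqrt{2n}}\le\frac{4(d+b)}{\sqrt n}.\qquad∎$$

**Consequences.** The graphical theorems of [1] assume that $G$ is decomposable, that $p\to\infty$, and that
$$\min(p^2a^3,d^3)(\log p)^3=o(n).$$
Here $a$ is a graph parameter that is at least one plus the largest number of later neighbours of a vertex. Thus $d\le pa$, and their condition implies $d^2=o(n)$. Assume only (H1) and $d^2=o(n)$.

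* **Known graph, $G$-Wishart prior.** If $\beta$ and $\|\Psi\|$ are bounded, as in [1], then $b=O_P(p)$ by (5). Part (b) gives $\mathrm{TV}(\Pi,\Gamma_G)\to0$ in probability. Neither decomposability nor a contraction theorem is needed.

* **Known graph, general prior** (Theorem 7.4 of [1]). Suppose that the posterior and $\hat\Omega$ converge to $\theta_0$ at a rate $\varepsilon_n\to0$, with $\varepsilon_n\ge n^{-1/2}$, at which the prior is flat. Part (a) gives the same conclusion, exactly as in the proof of Theorem 1. In [1] this rate is $\sqrt{a\log p/n}$, and the rate for $\hat\Omega$ is quoted from earlier work. Contraction is left implicit in the statement there. It cannot be omitted, since flatness places no restriction on the prior away from $\hat\Omega$.

* **Unknown graph** (Theorem 9.5 of [1]). Take a hierarchical $G$-Wishart prior with bounded $\beta$ and $\|\Psi\|$. For the true graph $G_0$ and any estimator $\hat G$,
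$$\mathrm{TV}(\Pi,\Gamma_{\hat G})\le1_{\{\hat G\ne G_0\}}+\Pi(G\ne G_0)+\mathrm{TV}\big(\Pi(\cdot\mid G_0),\Gamma_{G_0}\big).$$
The first two terms tend to zero in probability by the consistency hypotheses of that theorem. The third does so by part (b).
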